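\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Low}{Low}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}

\title{The complexity of the extension problem on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Nevo proved that every geometric simplicial complex on $n$ points of the moment curve in $\RR^D$ extends to a triangulation of the cyclic polytope without new vertices if $D\le4$, and that this can fail if $D\ge5$. We determine the complexity of this extension problem in every dimension. For $D\le 4$ an extension can be found in $O(n^2)$ time, which is optimal for $D=3,4$. For every fixed $D\ge5$ it is NP-complete to decide whether one exists.

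We also show that for $D\ge5$ an extension may require $\Omega(n^{\lceil D/2\rceil-1})$ new vertices, and $\Omega(n^3)$ when $D=6$. The previous lower bound was $1$.
\end{abstract}

\section{Introduction}
Let $\gamma_D=\{(t,t^2,\dots,t^D):t\in\RR\}$ be the \textit{moment curve}. The convex hull of a set $A$ of $n\ge D+1$ of its points is the \textit{cyclic polytope} $C(n,D)$. Two simplices $\sigma,\tau\subseteq A$ \textit{overlap} if $\conv(\sigma)\cap\conv(\tau)\ne\conv(\sigma\cap\tau)$. By a \textit{family} we always mean a collection of pairwise non-overlapping simplices on $A$. A family is \textit{extendable} if its members are faces of one triangulation of $\conv(A)$ with vertex set $A$. Our starting point is the following theorem.

\begin{thm}[Lee and Nevo {\cite[Theorem 1.2]{LN}}]\label{thm_LN}
For $D\le4$ every family on $\gamma_D$ is extendable. For $D\ge5$ and $n\ge D+3$ there is a non-extendable family on $n$ points of $\gamma_D$.
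\end{thm}

It leaves three natural questions open.

\begin{Q}\label{question}
How quickly can an extension be found when $D\le4$? Which families are extendable when $D\ge5$? How many new vertices can a non-extendable family require?
\end{Q}

The first and the third are Problems 5.1 and 5.3 of \cite{LN}. For the first, that paper gives an $O(n^5)$ algorithm. For the third, let $m(D,n)$ be the least $m$ such that every family on an $n$-point set $A\subseteq\gamma_D$ consists of faces of a triangulation of $\conv(A)$ with at most $m$ vertices outside $A$. Theorem~\ref{thm_LN} says that $m(D,n)=0$ for $D\le4$, and that $m(D,n)\ge1$ for $D\ge5$ and $n\ge D+3$. To our knowledge no better lower bound was known.

Our main result strengthens both halves of Theorem~\ref{thm_LN}. The dimension is fixed throughout, and the input of an algorithm is the ordered list of vertices together with the list of simplices.

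\begin{thm}\label{thm_main}
(i) For $D\le4$, every family on $n$ points of $\gamma_D$ can be extended to a triangulation in $O(n^2)$ time. For $D=3,4$ this is optimal.

(ii) For every $D\ge5$, it is NP-complete to decide whether a family on $\gamma_D$ is extendable. For $D=5$ this holds already for families of triangles and tetrahedra.

(iii) For every $D\ge5$ we have $m(D,n)=\Omega(n^{\lceil D/2\rceil-1})$. Moreover, $m(6,n)=\Omega(n^3)$.
\end{thm}

Part (i) solves \cite[Problem 5.1]{LN}. Its proof is also a short new proof of the first half of Theorem~\ref{thm_LN}, and does not use the lattice property of the higher Stasheff-Tamari posets. By part (ii), unless P${}={}$NP, there is no polynomial-time test for extendability in any dimension where the problem is non-trivial. The restriction for $D=5$ is sharp, as all triangles on $A\subseteq\gamma_5$ lie in a single triangulation.

For comparison with part (iii), the largest triangulations of $C(n,D)$ have $\Theta(n^{\lceil D/2\rceil})$ simplices \cite{DRS}. In particular, for $D=6$ the number of new vertices can be proportional to the size of a whole triangulation. We do not determine the exact order of $m(D,n)$.

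\smallskip

The theorem has a counterpart in representation theory. Oppermann and Thomas \cite{OT} identified the indecomposable objects of the cluster category $\mathcal O_{A_n^\delta}$ with the internal $\delta$-simplices of $C(n+2\delta+1,2\delta)$. Under this identification basic rigid objects are families, and basic cluster tilting objects are triangulations. A family in $\RR^{2\delta}$ is extendable exactly when the set of its internal $\delta$-faces is (see Section~\ref{sec_prelim}). Describing an object by the list of its indecomposable summands, we obtain:

\begin{cor}
A basic rigid object of $\mathcal O_{A_n^2}$ can be completed to a cluster tilting object in $O(n^2)$ time. For every $\delta\ge3$, it is NP-complete to decide whether a basic rigid object of $\mathcal O_{A_n^\delta}$ is a summand of a cluster tilting object.
\end{cor}

\textbf{Previous studies.}
The first non-extendable families are due to Rambau \cite[Example 4.5]{Ram} for $D=5$, and to Oppermann and Thomas \cite[Proposition 8.1]{OT} for even $D\ge6$. Our algorithm uses the description of triangulations of $C(n,D)$ by monotone sequences of flips in $C(n,D-1)$, which comes from \cite{ER,Ram}.

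Williams \cite{W1} characterized triangulations of odd-dimensional cyclic polytopes by two conditions called supporting and bridging. Parts (a) and (c) of Lemma~\ref{lemma_rules} are instances of them. The insertion of a vertex in Lemma~\ref{lemma_insert} is a relative of the vertex expansions in \cite{RS,W2}.

For non-convex polyhedra in $\RR^3$, Ruppert and Seidel \cite{RuS} proved that triangulability is NP-complete, and Chazelle \cite{Ch} proved a quadratic lower bound for convex partitions. Their constructions place the vertices freely, whereas on $\gamma_D$ only the order of the vertices is available. Unions of consecutive pairs with a prescribed index sum are used by Nevo, Santos and Wilson \cite{NSW} to carve many holes in a sphere, and Hinman \cite{Hi} builds polytopal complexes on $\gamma_3$ by forbidding interlacing patterns. Subsection~\ref{subsec_cells} is in the same spirit.

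\medskip

\textbf{Outline.}
Section~\ref{sec_prelim} collects the facts we need about the moment curve. The three parts of Theorem~\ref{thm_main} are proved in Sections~\ref{sec_alg}, \ref{sec_hard} and~\ref{sec_steiner}, which can be read independently. Section~\ref{sec_final} lists what remains open.

\section{Simplices and triangulations on the moment curve}\label{sec_prelim}
We label the points of $A$ by $[n]$ in their order along the curve. We write $(a,b,c)$ for the simplex with vertices $a<b<c$, and likewise for other sizes. Two sets are \textit{$k$-interlacing} if there is a strictly increasing sequence of length $k$ whose terms are taken alternately from the two sets.

\begin{prop}[Breen \cite{Br}]\label{prop_overlap}
The coefficients of a non-zero affine dependence among points of $\gamma_D$ change sign at least $D+1$ times. Two simplices on $\gamma_D$ overlap if and only if they are $(D+2)$-interlacing.
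\end{prop}

A simplex $\sigma$ that is not a face of a triangulation $T$ overlaps some face of $T$. Hence $\sigma\in T$ as soon as all faces of $\sigma$ of dimension at most $\lceil D/2\rceil$ lie in $T$ \cite[Proposition 3.3]{LN}. Faces of the polytope lie in every triangulation, and they include all sets of at most $\lfloor D/2\rfloor$ vertices.

Triangulations without new vertices depend only on the order of the points. So until Section~\ref{sec_steiner} we place vertex $i$ at parameter $t=i$, and we identify affine functions on $\RR^D$ with polynomials of degree at most $D$.

Orient each simplex by the order of its vertices. Then every $D$-simplex is positively oriented, and we may regard a triangulation as the sum of its $D$-simplices. The following is the pseudo-manifold characterization of triangulations for points in general position; see \cite{DHSS} and \cite[Section 4.5]{DRS}.

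\begin{prop}\label{prop_chain}
A combination of $D$-simplices on $A$ with non-negative integer coefficients that has the same boundary as a triangulation of $\conv(A)$ is itself a triangulation of $\conv(A)$.
\end{prop}

The next lemma lets us change the dimension. Its ``if'' part is used in \cite[Section 4]{LN}.

\begin{lemma}\label{lemma_cone}
A family $\FF$ on $[n]\subseteq\gamma_D$ is extendable if and only if the family $\{\sigma\cup\{n+1\}:\sigma\in\FF\}$ on $[n+1]\subseteq\gamma_{D+1}$ is extendable.
\end{lemma}
\begin{proof}
The second collection is a family by Proposition~\ref{prop_overlap}. The link of $n+1$ in a triangulation of $C(n+1,D+1)$ is a triangulation of $C(n,D)$ \cite[Theorem 4.2]{Ram}, which gives one direction.

Conversely, let $T$ extend $\FF$. By \cite[Theorem 1.1]{Ram}, the lifting of $T$ to $\gamma_{D+1}$ is a subcomplex of a triangulation of $C(n,D+1)$. Take the simplices of that triangulation which lie below the lifting, and add the cone over $T$ with apex $n+1$. The sum has the same boundary as the cone with apex $n+1$ over the lower envelope of $C(n,D+1)$, which triangulates $C(n+1,D+1)$. Now apply Proposition~\ref{prop_chain}.
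\end{proof}

\section{Extending simplices in quadratic time}\label{sec_alg}
In this section we prove Theorem~\ref{thm_main}(i). By coning and taking links we may assume $D=4$. By the remarks after Proposition~\ref{prop_overlap} we may assume that $\FF$ consists of triangles. For $a<b$ put
\[u(a,b)=\min\{w_3:\ (w_1,w_2,w_3)\in\FF,\ w_1<a<w_2<b<w_3\},\qquad \min\emptyset=\infty.\]

\subsection{The algorithm}
We maintain a triangulation $G$ of $C(n,3)$. Initially it is the upper envelope of $C(n,4)$, with tetrahedra $(1,i,i+1,n)$. For $x<e<y<b<c$, a \textit{flip} replaces
\[(x,e,y,c),\ (x,y,b,c)\qquad\text{by}\qquad(x,e,b,c),\ (e,y,b,c),\ (x,e,y,b)\]
and outputs the $4$-simplex $(x,e,y,b,c)$. These are the upper and the lower facets of that simplex. A flip creates the edge $(e,b)$ and destroys no edge.

The algorithm runs in \textit{phases} $c=n,n-1,\dots,5$. At the start of phase $c$ the following will hold.
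\begin{itemize}
\item[(A)] The tetrahedra of $G$ that are not contained in $[c]$ are the sets $(i,i+1,j,j+1)$ with $j\ge c$. The other tetrahedra form a triangulation $G_c$ of $C(c,3)$.
\item[(B)] Every edge $(a,b)$ of $G_c$ has $u(a,b)>c$.
\end{itemize}
Let $L$ denote the current link of $c$ in $G_c$, a triangulation of the polygon on $[c-1]$. Phase $c$ consists of the following stages, for $b=3,\dots,c-1$ in increasing order.
\begin{quote}
\textit{Stage $b$.} While $L$ contains triangles $(x,e,y)$ and $(x,y,b)$ with $u(e,b)\ge c$, flip at $(x,e,y,b,c)$.
\end{quote}
Conditions (A) and (B) are clear for $c=n$, and the test $u(e,b)\ge c$ preserves (B). In stage $c-1$ the test always succeeds. So phase $c$ ends with $L$ consisting of the triangles $(i,i+1,c-1)$, which preserves (A).

After the last phase, $G$ is the lower envelope of $C(n,4)$. By Proposition~\ref{prop_chain} the output is a triangulation $T$ of $C(n,4)$. It contains every face that has ever belonged to $G$.

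\subsection{Proof of Theorem~\ref{thm_main}(i)}
Fix a phase $c$. Say that a triangle $(w_1,w_2,w_3)\in\FF$ \textit{blocks} $(a,b)$ if $w_1<a<w_2<b<w_3<c$. Thus $(a,b)$ is blocked exactly when $u(a,b)<c$, and no edge of $L$ is ever blocked.

\begin{lemma}\label{lemma_stage}
If $(x,y,b)\in L$ at the end of stage $b$, then $(a,b)$ is blocked for all $x<a<y$.
\end{lemma}
\begin{proof}
We use induction on $b$. Suppose that the claim fails, and take the largest $a$ with $x<a<y$ such that $(a,b)$ is not blocked. Let $(x,e,y)$ be the other triangle of $L$ on the edge $(x,y)$. As the stage has ended, some $w$ blocks $(e,b)$. It does not block $(e,y)$, so $w_2\ge y$. Hence $w$ blocks $(a',b)$ for all $e\le a'<y$, and so $a<e$.

Triangles created in a stage have the index of that stage as their largest vertex. So $(x,e,y)$ was present at the end of stage $y$, and by induction some $w'$ blocks $(a,y)$. It does not block $(a,b)$, so $w'_3\le b$. Since $a<w_2'<y$, the maximality of $a$ gives a triangle $w''$ blocking $(w'_2,b)$. It blocks neither $(a,b)$ nor $(y,b)$, so $w''_1\ge a$ and $w''_2\le y$. Therefore
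\[w'_1<w''_1<w'_2<w''_2<w'_3<w''_3,\]
so $w'$ and $w''$ overlap, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
\textbf{1. Correctness.} Let $(a,b,c)\in\FF$. If it is a face of $C(n,4)$ there is nothing to prove, so let $c\ge5$ and $b\ge3$. We claim that $(a,b)\in L$ at the end of stage $b$ of phase $c$; then $(a,b,c)\in T$.

Otherwise $L$ has a triangle $\{x,y,b\}$ whose side $\{x,y\}$ crosses $(a,b)$, say with $a<y<b$. If $x>b$, then the edge $(y,x)$ was present at the start of the phase. But $a<y<b<x<c$ gives $u(y,x)\le c$, contrary to (B). If $x<a$, then by Lemma~\ref{lemma_stage} some triangle of $\FF$ blocks $(a,b)$. That triangle overlaps $(a,b,c)$, which is again a contradiction.

\smallskip
\textbf{2. Running time.} Every flip creates a new edge, so there are $O(n^2)$ flips. In particular $|\FF|=O(n^2)$. Store the tetrahedra of $G$ by their largest vertex. At the start of a phase, group the triangles $(x,e,y)$ of $L$ by their largest vertex, and record $e$ in a table at position $(x,y)$. A flip changes these data in constant time, and stage $b$ tests each triangle with largest vertex $b$ once. Given $u$, a phase therefore costs $O(n)$ plus $O(1)$ per flip.

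It remains to compute $u$. For $f:[n]\to[n]\cup\{\infty\}$ let $f^*(a)=\min\{x>a:f(x)<a\}$. All values of $f^*$ can be found in $O(n)$ time: scan $x=1,\dots,n$ with a stack of unanswered indices, pop and answer those larger than $f(x)$, and then push $x$. Let $f_c(x)=\min\{w:(w,x,c)\in\FF\}$ and $g_a(c)=f_c^*(a)$. Then $u(a,b)=g_a^*(b)$, so $2n$ scans suffice.

\smallskip
\textbf{3. Optimality.} For $D=3,4$ the set of all $\binom n2$ edges is a family, and each of its extensions has $\Omega(n^2)$ maximal simplices.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}(ii)}\label{sec_hard}
The problem is in NP by Proposition~\ref{prop_chain}. By Lemma~\ref{lemma_cone} it suffices to prove hardness for $D=5$, which we assume throughout this section. We reduce from 3-SAT. Let $\varphi$ be a formula with literals $1,\dots,2N$, where $2i-1$ and $2i$ are complementary, and in which each clause consists of three literals $j_1<j_2<j_3$.

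We define a family $\FF_\varphi$ in Subsection~\ref{subsec_family}, and show in Subsection~\ref{subsec_sound} that an extension yields a satisfying assignment. The converse is proved in Subsection~\ref{subsec_complete}, using a lemma from Subsection~\ref{subsec_insert}.

\subsection{The family of a formula}\label{subsec_family}
Assign the positions $1000,2000,3000,\dots$ to the following vertices, in this order:
\begin{itemize}
\item for each clause in turn, a \textit{block} of six vertices $t,p,v,z,t',p'$ (we suppress the index of the clause);
\item $V_1,Z_1,V_2,Z_2,\dots,V_{2N},Z_{2N}$;
\item $Y_1,Y_2,\dots,Y_{2N}$.
\end{itemize}
Put $n=Y_{2N}+1000$, $M=V_1-500$ and $X_i=Y_{2i-1}-1$. In each block put $q=p+1$ and $q'=p'+1$. A \textit{marker} is a multiple of $10$ in $[n]$ that is not a multiple of $1000$. The numerical offsets serve only to fix the order of the vertices and to leave room for markers.

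The \textit{rod} with \textit{ends} $s<y$ is the tetrahedron
\[R(s,y)=(s-1,\,s+1,\,y-1,\,y+1).\]
The triangles that overlap it are exactly the $(s,b,y)$ with $s+1<b<y-1$. Let $\FF_\varphi$ consist of all triangles on markers, together with the following simplices.
\begin{itemize}
\item For each clause $j_1<j_2<j_3$, the triangles
\[\begin{array}{lll}
\alpha_1=(t,p,p+2),&\alpha_2=(p-1,p+2,p+200),&\alpha_3=(q,p+100,z+500),\\
\alpha_4=(t+500,v,v+500),&\alpha_5=(z-500,z,p'+500),&\alpha_6=(t'-500,t',t'+500),\\
\alpha_7=(p'-1,p'+2,p'+200),&\alpha_8=(q',p'+100,Z_{j_2}+500),
\end{array}\]
and the rods $R(t,z)$, $R(v,z)$, $R(p,q')$, $R(t',q')$, $R(v,Z_{j_1})$, $R(t',Z_{j_2})$, $R(p',Z_{j_3})$.
\item For each literal $j$, the rods $R(V_j,Z_j)$, $R(V_j,Y_j)$ and the triangles
\[\beta_1=(M,V_j,V_j+500),\qquad\beta_2=(Z_j-500,Z_j,Y_j-500).\]
\item For each $i\in[N]$, writing $Y=Y_{2i-1}$, the triangles
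\[\eta_1=(Y-2,Y,Y_{2i}),\qquad\eta_2=(Y-200,Y-2,Y+1),\qquad\eta_3=(V_{2i}-500,Y-100,X_i).\]
\end{itemize}
Two of these simplices can be $7$-interlacing only if one is a rod and the other contains both of its ends. This never happens, so $\FF_\varphi$ is a family. It is computable in polynomial time.

\subsection{From a triangulation to an assignment}\label{subsec_sound}
We first give rules by which some faces force others. Rules (a) and (c) follow from \cite{W1}; we include direct proofs.

\begin{lemma}\label{lemma_rules}
Let $T$ be a triangulation of $C(n,5)$.
\begin{itemize}
\item[(a)] If $(a_0,a_1,a_2),(b_0,b_1,b_2)\in T$ and $a_0<b_0<a_1<b_1<a_2<b_2$, then $T$ contains $(a_0,a_1,b_2)$ and $(a_0,b_1,b_2)$.
\item[(b)] If $R(s,y)\in T$, then $T$ contains $(s-1,s+1,y)$ or $(s,y-1,y+1)$.
\item[(c)] If $\{a,a+3,c\}\in T$ with $c\notin[a,a+3]$, then $T$ contains $\{a+1,a+3,c\}$ or $\{a,a+2,c\}$.
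\end{itemize}
\end{lemma}
\begin{proof}
Suppose a polynomial $g$ of degree at most $5$ vanishes on $\sigma\in T$ and is positive at some vertex. Moving from the relative interior of $\sigma$ towards that vertex, we find a vertex $w$ with $g(w)>0$ and $\sigma\cup\{w\}\in T$. Taking $g(\xi)=-\prod_{x\in R(s,y)}(\xi-x)$ gives (b), and taking $g(\xi)=-(\xi-a)(\xi-a-3)(\xi-c)^2$ gives (c).

For (a), suppose that one of the two claimed triangles is missing. Then it is $7$-interlacing with a tetrahedron $(x_0,x_1,x_2,x_3)\in T$. This tetrahedron overlaps neither of the given triangles, which forces
\[x_0<a_0<x_1\le b_0,\qquad a_2\le x_2<b_2<x_3.\]
Among the tetrahedra of $T$ satisfying these inequalities, choose one maximizing $x_1-x_0+x_3-x_2$. The polynomial $\prod_i(\xi-x_i)$ is positive at $a_1$. So the tetrahedron spans a face of $T$ with a vertex $w$ such that $w<x_0$, or $x_1<w<x_2$, or $w>x_3$. By maximality, $b_0<w<a_2$. If $w>a_1$ then $(x_0,x_1,w,x_3)$ overlaps $(a_0,a_1,a_2)$. Otherwise $(x_0,w,x_2,x_3)$ overlaps $(b_0,b_1,b_2)$. Both are impossible.
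\end{proof}

The markers make a rod forbid pairs of triangles. Write $x\ll y$ if $y-x\ge90$.

\begin{lemma}\label{lemma_rod}
Let $T$ contain $R(s,y)$ and all triangles on markers. If $s\ll b\ll c\ll y$, $\ s<a\ll b'\ll y$ and $b\ll b'$, then $T$ does not contain both $(s,b,c)$ and $(a,b',y)$.
\end{lemma}
\begin{proof}
Suppose it contains both. Let $m_0$ be a marker between $s$ and $b$, let $m_1$ be the first marker after $b$, let $m_2$ be the last marker before $b'$, and let $m_3<m_4$ be the last two markers before $y$. Start with $(s,b,c)$ and apply rule (a) successively with $(m_0,m_1,m_3)$, $(m_0,m_2,m_4)$ and $(a,b',y)$. This gives $(s,m_1,m_3)$, then $(s,m_2,m_4)$, then $(s,b',y)$. The last triangle overlaps the rod.
\end{proof}

\begin{prop}\label{prop_sound}
If $\FF_\varphi$ is extendable, then $\varphi$ is satisfiable.
\end{prop}
\begin{proof}
Let $T$ be an extension. Call the literal $j$ \textit{chosen} if $(M,V_j,Z_j)\notin T$. It suffices to show that every clause contains a chosen literal, and that no two complementary literals are chosen.

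\smallskip
\textbf{1. Clauses.} Apply rule (c) to $\alpha_2$, and then rule (a) with $\alpha_3$ or $\alpha_1$. We get
\begin{equation}\label{eq1}
(p,p+100,z+500)\in T\quad\text{or}\quad(t,q,p+200)\in T.
\end{equation}
Rule (b) for $R(v,z)$, followed by (a) with $\alpha_4$ or $\alpha_5$, gives
\begin{equation}\label{eq2}
(t+500,v,z)\in T\quad\text{or}\quad(v,z,p'+500)\in T.
\end{equation}
Rule (b) for $R(t',q')$ gives $(t'-1,t'+1,q')$ or $(t',p',p'+2)$. In the first case apply (a) with $\alpha_6$. In the second, argue as for \eqref{eq1}, using this triangle together with $\alpha_7$ and $\alpha_8$. Hence
\begin{equation}\label{eq3}
(t'-500,t',q')\in T\quad\text{or}\quad(p',p'+100,Z_{j_2}+500)\in T\quad\text{or}\quad(t',q',p'+200)\in T.
\end{equation}
Suppose that none of $j_1,j_2,j_3$ is chosen. By Lemma~\ref{lemma_rod}, the rod $R(v,Z_{j_1})$ excludes the second option in \eqref{eq2}, and the rods $R(p',Z_{j_3})$ and $R(t',Z_{j_2})$ exclude the last two options in \eqref{eq3}. So $T$ contains $(t+500,v,z)$ and $(t'-500,t',q')$. Then $R(p,q')$ and $R(t,z)$ exclude both options in \eqref{eq1}, a contradiction.

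\smallskip
\textbf{2. Variables.} If $j$ is chosen, then rule (b) for $R(V_j,Z_j)$, followed by (a) with $\beta_1$ or $\beta_2$, gives $(V_j,Z_j,Y_j-500)\in T$. With $Y=Y_{2i-1}$, rule (c) for $\eta_2$, followed by (a) with $\eta_3$ or $\eta_1$, gives
\[(V_{2i}-500,Y-100,Y)\in T\quad\text{or}\quad(Y-200,X_i,Y_{2i})\in T.\]
Apply Lemma~\ref{lemma_rod} to the rods $R(V_j,Y_j)$. In the first case $2i-1$ is not chosen, and in the second case $2i$ is not chosen.
\end{proof}

\subsection{Inserting a vertex}\label{subsec_insert}
For a vertex $s$ put $e_s=\{s-1,s+1\}$ and $f_s=\{s-2,s+2\}$. Let $T$ be a triangulation with vertex set $B\subseteq[n]$, where $s\notin B$ and $e_s\cup f_s\subseteq B$. Let $W(s)\supseteq f_s$ be an interval, called the \textit{window} of $s$. We want to add $s$ while keeping all faces inside the window.

The link $K$ of $e_s$ in $T$ is a triangulation of the $3$-dimensional cyclic polytope on $B\setminus e_s$. Indeed, the polynomials $(\xi-s+1)(\xi-s-1)\xi^i$ for $0\le i\le3$ vanish on $e_s$, and send every other $x\in B$ to a positive multiple of $(1,x,x^2,x^3)$.

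A vertex $x$ of a tetrahedron $\tau\in K$ is \textit{far} if an odd number of vertices of $\tau$ lie strictly between $x$ and $s$. Equivalently, the plane of $\tau\setminus x$ separates $x$ from the point $s\in\gamma_3$. In this case we say that $\tau$ is \textit{behind} the triangle $\tau\setminus x$, and otherwise that it is \textit{in front of} it. A vertex in $f_s$ is never far. For the same reason, a boundary triangle of $K$ with no tetrahedron in front of it contains $f_s$.

Let $H$ be the set of tetrahedra $\tau\in K$ with $\tau\subseteq W(s)$ or $\tau\supseteq f_s$. Call $T$ \textit{ready for $s$} if every tetrahedron of $K$ whose far vertices all lie in $W(s)$ belongs to $H$. An \textit{ear at $s$} is a $5$-simplex $\{s-1,s,s+1\}\cup\rho$ such that $\rho\subseteq W(s)$ or $\rho\cap f_s\neq\emptyset$.

\begin{lemma}\label{lemma_insert}
If $T$ is ready for $s$, then there is a triangulation $T'$ with vertex set $B\cup\{s\}$ such that:
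\begin{itemize}
\item[(a)] every $5$-simplex of $T'\setminus T$ is an ear at $s$, or arises from a $5$-simplex of $T$ containing $e_s$ by replacing one vertex of $e_s$ with $s$;
\item[(b)] if $\sigma\in T$, and $e_s\not\subseteq\sigma$ or $\sigma\subseteq W(s)$, then $\sigma\in T'$;
\item[(c)] if $\rho\in K$, $\rho\not\subseteq W(s)$ and $f_s\not\subseteq\rho$, then $\rho\cup\{s\}\in T'$.
\end{itemize}
\end{lemma}
\begin{proof}
First we observe:
\begin{itemize}
\item[$(*)$] If the tetrahedron behind an interior triangle $\rho$ of $K$ is in $H$, then so is the one in front of $\rho$.
\end{itemize}
Indeed, vertices of $f_s$ are not far, so $\rho\supseteq f_s$ or $\rho\subseteq W(s)$. The first case is immediate. In the second, all far vertices of the front tetrahedron lie in $\rho$, and readiness applies.

Add to $T$ the cones with apex $s$ over the facets of $\conv(B)$ visible from $s$. Comparing the signs of a facet polynomial at $s$ and at $s\pm1$ shows that these facets contain $e_s$. They are exactly the sets $e_s\cup\rho$, where $\rho$ is a triangle of $K$ with no tetrahedron behind it.

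To the resulting triangulation add, for every tetrahedron $\tau\in K\setminus H$, the chain
\[-[e_s\cup\tau]+[\{s-1,s\}\cup\tau]+[\{s,s+1\}\cup\tau]+\sum_{x\in\tau}\varepsilon_x\,[\{s-1,s,s+1\}\cup(\tau\setminus x)],\]
where $\varepsilon_x=1$ if $x$ is far and $\varepsilon_x=-1$ otherwise. Up to sign this is the boundary of the abstract simplex $\{s-1,s,s+1\}\cup\tau$, so it is a cycle. Call the total $T'$.

The term $-[e_s\cup\tau]$ cancels a simplex of $T$. A term $-[\{s-1,s,s+1\}\cup\rho]$ occurs only when the tetrahedron in front of $\rho$ is not in $H$. It is cancelled by the term of the tetrahedron behind $\rho$, which is not in $H$ by $(*)$, or by a cone if there is no such tetrahedron. So $T'$ is a triangulation by Proposition~\ref{prop_chain}. If $\{s-1,s,s+1\}\cup\rho$ survives, then the tetrahedron in front of $\rho$ is in $H$ or does not exist. In both cases the simplex is an ear. This proves (a).

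Part (b) is clear when $e_s\not\subseteq\sigma$ or $\sigma=e_s$. Let $\sigma=e_s\cup\rho\subseteq W(s)$ with $\emptyset\ne\rho\in K$. It suffices to find a tetrahedron of $H$ containing $\rho$. Move slightly from the relative interior of $\rho$ towards $s$ in $\RR^3$. If we enter a tetrahedron, then its far vertices lie in $\rho$, so it is in $H$. If we leave the polytope, then $\rho$ lies in a boundary triangle with no tetrahedron in front. That triangle contains $f_s$, so its tetrahedron is in $H$.

Part (c) is clear if $\rho$ lies in a tetrahedron outside $H$. Otherwise every tetrahedron containing $\rho$ contains $f_s$. Take one of them, $\tau$, and take $x\in f_s\setminus\rho$. Then $\tau$ is in front of $\tau\setminus x$, and no other tetrahedron contains this triangle. So the cone $\{s-1,s,s+1\}\cup(\tau\setminus x)$ was added, and it is not cancelled because $\tau\in H$.
\end{proof}

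\subsection{From an assignment to a triangulation}\label{subsec_complete}
For $B\subseteq[n]$, let $\Low(B)$ be the triangulation of $\conv(B)$ given by the lower envelope of its lifting to $\gamma_6$. By Gale's evenness condition, its $5$-simplices are the unions of three disjoint pairs of consecutive elements of $B$. Any union of three sets, each a vertex or such a pair, is a face of $\Low(B)$. Moreover, a face of $\Low(B)$ contained in $B'\subseteq B$ is a face of $\Low(B')$.

\begin{prop}\label{prop_complete}
If $\varphi$ is satisfiable, then $\FF_\varphi$ is extendable.
\end{prop}
\begin{proof}
\textbf{1. Hidden vertices and their windows.} Fix a satisfying assignment. For each clause choose a true literal $j_k$, and call $k$ the \textit{type} of the clause. Declare the following vertices \textit{hidden}:
\begin{itemize}
\item $p,z,t',p'$ in a clause of type 1; $\ t,q,v,p',q'$ in a clause of type 2; $\ t,q,v,t',q'$ in a clause of type 3;
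\item $Z_j$ and $Y_j$ if $j$ is true; $\ V_j$ if $j$ is false; $\ X_i$ if $2i$ is true.
\end{itemize}
The vertices $p',q'$ of clauses of type 2 are called \textit{early}, and all other hidden vertices are called \textit{late}. A late vertex is at distance more than $900$ from every other hidden vertex. With $E=Z_{2N}+100$, define the windows
\[\begin{array}{lll}
W(t)=W(q)=[t-100,z+100],&W(p)=[p-100,p'+100],&W(z)=[t-100,p'+100],\\
W(v)=[t+600,Z_{j_1}+100],&W(t')=[t'-100,Z_{j_2}+100],&W(q')=[p-100,Z_{j_2}+100],\\
W(p')=[p'-2,E],&W(V_j)=[V_1-400,Y_j+100],&W(Z_j)=[1,Y_j-600],\\
W(Y_j)=[V_j-100,Y_j+100],&W(X_i)=W(Y_{2i}).
\end{array}\]
The following facts are read off from these lists.
\begin{itemize}
\item[(W1)] Every rod of $\FF_\varphi$ has a hidden end, and lies in the windows of both of its ends.
\item[(W2)] If $\sigma\in\FF_\varphi$ contains a hidden vertex $s$, then $f_s\not\subseteq\sigma$ and $e_s\cap\sigma=\emptyset$. Also $\sigma\not\subseteq W(s)$, unless $(\sigma,s)$ is $(\alpha_1,t)$ or $(\eta_1,Y_{2i})$.
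\item[(W3)] If $s$ is late and $r\ne s$ is hidden, then $[r-2,r+2]$ is contained in $W(s)$ or disjoint from it.
\end{itemize}
Order the hidden vertices as follows: first the early ones; then the late vertices of the blocks from left to right; then the hidden $X_i$ and $Y_j$ from right to left; finally the hidden $V_j$ and $Z_j$ from left to right. This order has the following property.
\begin{itemize}
\item[(W4)] Let $s$ be late and let $r\in W(s)$ precede $s$. If $r<s$ then $\max W(r)\le\max W(s)$. If $r>s$ then $\min W(r)\ge\min W(s)$.
\end{itemize}
To check this, first let $s$ be in a block. If $r<s$, then $r$ is in the same block, and in each type the right ends of the windows of the late vertices are non-decreasing. If $r>s$, then $r$ is early, and either it lies in a later block or $s=v$; in both cases the inequality holds.

If $s$ is some $X_i$ or $Y_j$, the only possibility is $(r,s)=(Y_{2i},X_i)$, where the windows agree. Finally let $s$ be $V_j$ or $Z_j$. If $r<s$, then $\max W(r)\le E$ or $\max W(r)\le Y_{j-1}+100$, and so $\max W(r)\le Y_j-600$. If $r>s$, then $\min W(r)\ge V_1-100$. This proves (W4).

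\smallskip
\textbf{2. Initial triangulation.} Let $B$ be $[n]$ without the late vertices, and start with $\Low(B)$. Go through the clauses of type 2 from left to right. For each of them take first
\[(r,I)=(q',\,B\cap[p-1,p'+2])\qquad\text{and then}\qquad(r,I)=(p',\,B\cap[p'-1,E]).\]
Each time, replace $\Low(I)$ by $\Low(I\setminus r)$ together with the cones with apex $r$ over the facets visible from $r$. This is legitimate, because $\Low(I)$ is a subcomplex of the current triangulation. Indeed, the two sets $I$ of one clause share only four vertices, and the sets of later clauses are intervals of $B\cap[p'+3,E]$.

Call the result $T_0$. By Gale's evenness condition the cones have the form $\{r-1,r,r+1\}\cup\rho$ with $\rho\subseteq I\subseteq W(r)$, so they are ears at $r$.

For $\sigma\in\FF_\varphi$, let $\sigma^\circ$ be obtained by replacing each late vertex $s\in\sigma$ with the pair $e_s$. We claim that $\sigma^\circ\in T_0$. If $\sigma$ is a triangle, or a rod with a late end, then $\sigma^\circ$ is a union of three vertices or consecutive pairs of $B$, so it lies in $\Low(B)$. By (W1), any other $\sigma$ is a rod with an early end $r$, and then in the same way $\sigma^\circ\in\Low(I\setminus r)$.

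A replacement destroys only faces that contain $r$ and lie in $I$. The members of $\FF_\varphi$ containing $q'$ are $\alpha_8$ and $R(p',Z_{j_3})$, and those containing $p'$ are $R(p,q')$ and $R(t',q')$. Each has a vertex outside the range of the corresponding set $I$. This proves the claim.

\smallskip
\textbf{3. Inserting the late vertices.} We insert the late vertices in the above order using Lemma~\ref{lemma_insert}. We must check readiness for $s$ when its turn comes. This is a condition on each $5$-simplex $e_s\cup\tau$ separately, and we verify it for all such simplices created before that time. They are of three kinds.

Suppose first that the simplex comes from $\Low(B)$ or from some $\Low(I\setminus r)$, so that it is a union of three consecutive pairs. If $e_s$ is not one of the pairs, then $\tau\supseteq f_s$. Otherwise $\tau$ consists of two pairs, and in each of them the vertex more distant from $s$ is far. If these two vertices lie in the interval $W(s)$, then so does $\tau$.

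Suppose next that the simplex arises from an earlier one by replacing a vertex of $e_r$ with $r$. This changes neither the relative order of the vertices nor, by (W3), which of them lie in $W(s)$. So the condition is inherited.

Suppose finally that the simplex is an ear at a vertex $r$ preceding $s$. Then $\tau=\{r-1,r,r+1,x\}$. Assume that its far vertices lie in $W(s)$. One of $r-1,r,r+1$ is far, so $[r-2,r+2]\subseteq W(s)$ by (W3). We show that $x\in W(s)$. If not, then $x\notin f_r$, so $x\in W(r)$ by the definition of an ear. By (W4), $x$ lies on the same side of $s$ as $r$. As $x\notin W(s)$, the three vertices $r-1,r,r+1$ lie between $x$ and $s$. So $x$ is far, a contradiction.

Thus all insertions can be made, and we obtain a triangulation $T$ of $C(n,5)$.

\smallskip
\textbf{4. The prescribed simplices survive.} Let $\sigma\in\FF_\varphi$, and suppose first that the exceptions in (W2) do not occur for it. We follow $\sigma^\circ\in T_0$ through the insertions.

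When a vertex $s\in\sigma$ is inserted, (W2), (W3) and Lemma~\ref{lemma_insert}(c) let us replace the pair $e_s$ by $s$. When a vertex $s\notin\sigma$ is inserted, the current face survives by Lemma~\ref{lemma_insert}(b). Indeed, it contains $e_s$ only if $\sigma$ is a rod with end $s$, or $(\sigma,s)$ is $(\alpha_1,q)$ or $(\eta_1,X_i)$, and in all these cases it lies in $W(s)$. Hence $\sigma\in T$.

It remains to treat $\alpha_1=(t,p,p+2)$ when $t$ is hidden. Then $q$ is hidden too, and is inserted after $t$. Just after the insertion of $t$, the polynomial $(\xi-t)^2(\xi-p)(\xi-p-2)$ is non-negative on all current vertices. So $\alpha_1$ is a face of the current polytope, and hence of the current triangulation. It survives the later insertions as above. The same argument applies to $\eta_1$ when $Y_{2i}$ is hidden, because $X_i$ is inserted after $Y_{2i}$.
\end{proof}

Propositions~\ref{prop_sound} and~\ref{prop_complete} complete the proof of Theorem~\ref{thm_main}(ii).

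\section{Proof of Theorem~\ref{thm_main}(iii)}\label{sec_steiner}
In this section $A$ is an arbitrary set of $n$ points on $\gamma_D$, and triangulations may have new vertices. Both constructions enclose many regions, each of which needs a new vertex.

\subsection{Many convex cells}\label{subsec_cells}
\begin{prop}\label{prop_cells}
Let $D\ge5$, $r=\lceil D/2\rceil+1$ and $n\ge2rh+1$ for an integer $h\ge1$. Then $m(D,n)\ge h^{r-2}/r^3$.
\end{prop}
\begin{proof}
Split the first $2rh$ vertices into $r$ consecutive groups of size $2h$, and split group $j$ into consecutive pairs $P_{j,1},\dots,P_{j,h}$. For $x\in[h]^r$ let $Q_x=\bigcup_jP_{j,x_j}$. The vector $(\sum_jx_j,\sum_jjx_j)$ takes at most $r^3h^2$ values, so it is constant on some $X\subseteq[h]^r$ with $|X|\ge h^{r-2}/r^3$.

We claim that $Q_x$ and $Q_y$ are not $(2r-1)$-interlacing for distinct $x,y\in X$. Suppose there is such an alternating sequence, starting in $Q_x$, say. It has at most two terms in each group. So it has one term in some group $k$, and two terms in every other group. It follows that $x_j\le y_j$ for $j<k$, and $x_j\ge y_j$ for $j>k$. Thus every term of the sum
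\[\sum_j(j-k)(x_j-y_j)=0\]
is non-negative, and so $x_j=y_j$ for all $j\ne k$. As the coordinate sums agree, $x=y$. This proves the claim.

If $D$ is even, add the vertex $n$ to every $Q_x$. For either parity, each $Q_x$ now has $D+3$ vertices, and no two of the sets $Q_x$ with $x\in X$ are $(D+2)$-interlacing. By Proposition~\ref{prop_overlap}, their convex hulls have disjoint interiors, and simplices taken from different sets do not overlap.

For each $x\in X$ take all facets of $\conv(Q_x)$, together with a non-extendable family on $Q_x$ given by Theorem~\ref{thm_LN}. The union is a family. Any triangulation containing it restricts to a triangulation of each $\conv(Q_x)$, which must have a new vertex. This vertex is interior to $\conv(Q_x)$, since the facets are not subdivided. So there are at least $|X|$ new vertices.
\end{proof}

\subsection{Non-convex cells in dimension six}
For $D=6$ we gain a further factor of $n$. The local obstruction is essentially the nine-vertex example of Oppermann and Thomas \cite[Proposition 8.1]{OT}. We enclose it by cyclically twisted walls, in the manner of Sch\"onhardt's polyhedron (see \cite[Section 3.6]{DRS}), so that $\Theta(n^3)$ copies fit together.

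\begin{prop}\label{prop_six}
If $n\ge6h+3$ for an integer $h\ge1$, then $m(6,n)\ge h^3/6$.
\end{prop}
\begin{proof}
Take three consecutive groups of $2h+1$ vertices. The $h$ vertices in even positions of a group are its \textit{midpoints}. We use chains modulo $2$, and write the join as a product. For a midpoint $a$ let
\[\hat a=[a-1,a,a+1],\quad\bar a=[a-1,a+1],\quad\tilde a=[a-1,a]+[a,a+1],\quad\dot a=[a-1]+[a+1],\]
and call $\bar a$ a \textit{chord}. Then $\partial\hat a=\bar a+\tilde a$, $\ \partial\bar a=\partial\tilde a=\dot a$ and $\partial\dot a=0$. For midpoints $a,b,c$ of the first, second and third group, put
\begin{align*}
S&=\tilde a\tilde b\tilde c+\bar a\bar b\bar c+(\hat a\tilde b+\bar a\hat b)\dot c+(\hat b\tilde c+\bar b\hat c)\dot a+(\hat c\tilde a+\bar c\hat a)\dot b,\\
U&=\hat a\tilde b\tilde c+\bar a\hat b\tilde c+\bar a\bar b\hat c+\hat a\dot b\hat c.
\end{align*}
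The Leibniz rule gives $\partial U=S$. The substitution $a\to b\to c\to a$ fixes $S$, so it turns $U$ into a second chain $U'$ with $\partial U'=S$. Let $\FF$ consist of the simplices of all $h^3$ cycles $S$.

\smallskip
\textbf{1. $\FF$ is a family.} Consider an alternating sequence for two simplices of these chains. It has at most three terms in each group. It has three only if one simplex contains a chord and the other contains the midpoint of that chord. A sequence of length $8$ thus splits among the groups as $3+3+2$, $2+3+3$ or $3+2+3$. In each case, one of the two simplices contains a midpoint of some group and a chord of the cyclically next group. No simplex of $S$ does so.

\smallskip
\textbf{2. Each cycle encloses a new vertex.} Let $T$ be a triangulation of $\conv(A)$ containing $\FF$. As $T$ is a ball, $S=\partial P$ for a $6$-chain $P$ of $T$. Two $6$-chains in $\RR^6$ with the same boundary cover a generic point equally often modulo $2$. Hence a generic point of $P$ lies in a simplex of $U$ and in a simplex of $U'$. In particular $P$ lies in the convex hull of the nine vertices of $\hat a,\hat b,\hat c$. Label them $1,\dots,9$.

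The simplex $\bar a\bar b\bar c=134679$ is a facet of a simplex of $P$; let $w$ be the remaining vertex. If $w$ is $2$, $5$ or $8$, then $T$ contains $2469$, $3579$ or $1368$, respectively. These overlap the faces $1357$, $1468$ and $2479$ of $S$, respectively. So $w$ is a new vertex. No simplex of $\partial P=S$ contains $w$, and therefore $P$ contains all $6$-simplices of $T$ at $w$.

\smallskip
\textbf{3. A new vertex serves at most six cycles.} It suffices to show that a generic point lies in at most six of the chains $P$. A simplex of the last term $\hat a\dot b\hat c$ of $U$ and a simplex of the last term $\hat a\hat b\dot c$ of $U'$ are distinct, and have no alternating sequence longer than $3+2+2$. So their interiors are disjoint.

Hence a generic point of $P$ lies in a simplex from one of the other six terms of $U$ and $U'$. Such a simplex determines $(a,b,c)$. For a fixed one of these six terms, the simplices obtained as $(a,b,c)$ varies have pairwise disjoint interiors, again by the bound $3+2+2$. This proves the claim, so $T$ has at least $h^3/6$ new vertices.
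\end{proof}

Propositions~\ref{prop_cells} and~\ref{prop_six} prove Theorem~\ref{thm_main}(iii).

\section{Final remarks}\label{sec_final}
\textbf{Algorithmic aspects.} Theorem~\ref{thm_main} settles the complexity of the extension problem for arbitrary families in every fixed dimension. Our hard instances consist of simplices of codimension two and three, whereas the examples in \cite{LN} are full-dimensional.

\begin{Q}
For fixed $D\ge5$, is extendability NP-complete for families of $D$-simplices?
\end{Q}

\smallskip
\textbf{Quantitative aspects.} We have proved only lower bounds on $m(D,n)$, so \cite[Problem 5.3]{LN} remains partly open. For odd $D\ge5$ and for $D=6$ our bound is $\Omega(n^{\lfloor D/2\rfloor})$. For even $D\ge8$ it is smaller than this by a factor of $n$.

\begin{pro}
Is $m(D,n)\le n^{\lfloor D/2\rfloor+o(1)}$ for every $D\ge5$? Is $m(D,n)=\Omega(n^{D/2})$ for even $D\ge8$?
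\end{pro}

\begin{thebibliography}{99}
\bibitem{Br} M.~Breen, Primitive Radon partitions for cyclic polytopes, \textit{Israel J. Math.} 15 (1973), 156--157.
\bibitem{Ch} B.~Chazelle, Convex partitions of polyhedra: a lower bound and worst-case optimal algorithm, \textit{SIAM J. Comput.} 13 (1984), 488--507.
\bibitem{DHSS} J.~A. De Loera, S.~Ho\c{s}ten, F.~Santos and B.~Sturmfels, The polytope of all triangulations of a point configuration, \textit{Doc. Math.} 1 (1996), 103--119.
\bibitem{DRS} J.~A. De Loera, J.~Rambau and F.~Santos, \textit{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.
\bibitem{ER} P.~H. Edelman and V.~Reiner, The higher Stasheff-Tamari posets, \textit{Mathematika} 43 (1996), 127--154.
\bibitem{Hi} J.~Hinman, Fat shellable spheres, arXiv:2509.20771.
\bibitem{LN} S.~Lee and E.~Nevo, On an extension problem on the moment curve, arXiv:2511.14176.
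\bibitem{NSW} E.~Nevo, F.~Santos and S.~Wilson, Many triangulated odd-dimensional spheres, \textit{Math. Ann.} 364 (2016), 737--762.
\bibitem{OT} S.~Oppermann and H.~Thomas, Higher-dimensional cluster combinatorics and representation theory, \textit{J. Eur. Math. Soc.} 14 (2012), 1679--1737.
\bibitem{Ram} J.~Rambau, Triangulations of cyclic polytopes and higher Bruhat orders, \textit{Mathematika} 44 (1997), 162--194.
\bibitem{RS} J.~Rambau and F.~Santos, The generalized Baues problem for cyclic polytopes I, \textit{European J. Combin.} 21 (2000), 65--83.
\bibitem{RuS} J.~Ruppert and R.~Seidel, On the difficulty of triangulating three-dimensional nonconvex polyhedra, \textit{Discrete Comput. Geom.} 7 (1992), 227--253.
\bibitem{W1} N.~J. Williams, New interpretations of the higher Stasheff--Tamari orders, \textit{Adv. Math.} 407 (2022), 108552.
\bibitem{W2} N.~J. Williams, The two higher Stasheff--Tamari orders are equal, arXiv:2106.01050.
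\end{thebibliography}

\end{document}
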